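\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\rm R}}
\newcommand{\BR}{{\rm br}}
\newcommand{\E}{\mathbb E}
\newcommand{\naturals}{\mathbb N}

\begin{document}
\title{Direct Representations for Interim Correlated Rationalizability by Dominance Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gossner and Veiel: in a finite game, every common-prior information structure has an exact countable direct representation for interim correlated rationalizability, with at most $2|A_i|$ obedience constraints per type of player $i$. For each action, we tell the player the last round it survives and the first mixed action on a fixed finite list that dominates it in the next round. Obedience then prescribes the signs of conditional expectations, and pooling types preserves these signs. The only outside result needed is the minimax theorem. The same two lemmas also prove the theorem in its original form, for transition-tagged hierarchies over an arbitrary finite convex extension.
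\end{abstract}

\section{Introduction}\label{sec:intro}

Interim correlated rationalizability (ICR) predicts behavior under incomplete information by deleting, round after round, the actions that a type cannot justify \citep{dfm2007}. An analyst who knows the payoffs but not the information structure would like to know which outputs this procedure can have under a common prior. For correlated equilibrium the corresponding question has a familiar answer. Signals can be replaced by recommendations, and obedience constraints describe the recommendations that work \citep{aumann1987,forges1993,bm2016}.

\citet{gv2026direct}, henceforth GV, obtain such an answer for ICR. The output of the procedure for a type is its \emph{hierarchy}, the sequence of its surviving action sets. Their main result is that, in every finite game, hierarchies have a countable refinement with two properties. First, it is \emph{direct}: if each player learns only the refined record of her type, running the procedure again returns that record. Second, the distributions of records that can arise are exactly those satisfying a list of at most $2|A_i|$ obedience constraints for each record of player $i$. A refinement is needed because pooling two types that discard an action can produce a type that keeps it. GV therefore cut each best-response region into convex cells, and tag both ends of each constant stretch of the hierarchy with the cell that contains the player's belief.

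Our proof treats one action at a time. An action is discarded exactly when some mixed action dominates it, and a fixed finite list of mixed actions suffices. Each of them gives a \emph{test}, which is the sign of an expectation. Types that fail the same test still fail it after pooling. We therefore record, for each discarded action, when it was discarded and which test it failed first. Tests become harder to pass as the opponents' sets shrink, so each action needs checking in only two rounds: the last that it survives, and the next.

Theorem~\ref{thm:records} and Corollary~\ref{cor:countable} establish the exact countable representation with these records. Their proof needs no decomposition of best-response regions, no Fourier--Motzkin elimination, no coupling of beliefs, and no constant stretches. GV's formal statement, their Theorem~5.2, concerns their own tags and allows any finite convex system of cells. Theorem~\ref{thm:tags} is that statement. It follows in a few lines from the same two lemmas, and the tests also supply an explicit system of cells.

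Section~\ref{sec:lit} describes what we take from earlier work. Section~\ref{sec:model} sets up the model and constructs the tests. Section~\ref{sec:records} proves the representation by elimination records, and Section~\ref{sec:tags} proves the representation by transition tags.

\section{Related Literature}\label{sec:lit}

Our argument draws on three lines of work: direct representations of ICR, the duality between best responses and dominance, and information design with integer signals.

The representation theorem is due to GV. We follow them in stating it as a three-way equivalence, in averaging the beliefs of types with a common record, and in using monotonicity to skip intermediate rounds. Two smaller ideas also have antecedents there. The linear functionals in their Section~4.2 are the two-action case of our tests, and the proof of their Lemma~5.1 sorts points by the first inequality they violate. \citet{gv2026sts} study the space of ICR hierarchies without a common prior and prove the monotonicity lemma that GV use. We rely on no result of either paper.

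The equivalence between being a best response and being undominated is classical \citep[Lemma~3]{pearce1984}. Versions for ICR appear in \citet{dfm2007} and \citet{cdfx2010}, and the minimax step in Lemma~\ref{lem:tests} is this standard argument. What we add is the use of the dominating mixed action as part of the player's signal, and the shorter proof that results.

Signals that encode the round at which an action is abandoned are familiar from the electronic-mail game of \citet{rubinstein1989}. They are used for information design by \citet{hlr2021} and \citet{mot2024}. In those binary-action settings an action can only lose to the other action, so there is no need to record why it was abandoned.

\section{Model}\label{sec:model}

We work in the model of GV. After recalling it, we express the best-response map through finitely many monotone tests.

\paragraph{Notation}
Dropping a player's index denotes a product or profile over all players, and the index $-i$ omits player $i$. Membership and inclusion between profiles are coordinatewise. We write $\Delta(Y)$ for the probability distributions on $Y$, and we set $\naturals=\{0,1,\dots\}$ and $\infty-1=\infty$.

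\paragraph{Payoff structures}
There are finitely many players and a finite set $K$ of states. Player $i$ has a finite action set $A_i$ and payoffs $u_i\colon K\times A\to\mathbb R$. The nonempty subsets of $A_i$ form the set $\mathcal A_i$.

\paragraph{Common-prior information structures}
A \emph{common prior} is a distribution $Q\in\Delta(K\times T)$, where each $T_i$ is a standard Borel space. It comes with a measurable version $Q(\cdot\mid t_i)$ of each player's conditional belief.

\paragraph{Interim Correlated Rationalizability}
Given $p\in\Delta(K\times\mathcal A_{-i})$, a \emph{conjecture} is a distribution $\nu$ of triples $(k,B_{-i},a_{-i})$ under which $(k,B_{-i})$ has law $p$ and $a_{-i}\in B_{-i}$ almost surely. The conjectures form a nonempty polytope. The set $\BR_i(p)\in\mathcal A_i$ consists of the actions that maximize $\E_\nu\, u_i(k,\cdot,a_{-i})$ for at least one conjecture $\nu$. Given a common prior $Q$, set $\R_i^0(t_i)=A_i$ and
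\begin{equation}\label{eq:icr}
\R_i^m(t_i)=\BR_i\bigl(q_i^m(t_i)\bigr),\qquad m=1,2,\dots,
\end{equation}
where $q_i^m(t_i)$ is the law of $(k,\R_{-i}^{m-1}(t_{-i}))$ under $Q(\cdot\mid t_i)$. The same formula defines $q_i^\infty(t_i)$, with $\R_j^\infty=\bigcap_m\R_j^m$.

A \emph{hierarchy} is a nonincreasing sequence $s_i=(s_i^m)_{m\in\naturals}$ in $\mathcal A_i$ with $s_i^0=A_i$. It is eventually equal to $s_i^\infty=\bigcap_m s_i^m$. The \emph{date} of an action $a$ in $s_i$ is
$$
d_a=\sup\{m:a\in s_i^m\}\in\naturals\cup\{\infty\}.
$$
The dates determine $s_i$, so the set $S_i$ of hierarchies is countable.\footnote{GV keep only the hierarchies that have positive probability under some common prior. Admitting the others only enlarges the class of distributions to which the theorems apply.}

\paragraph{Dominance tests}
We use the minimax theorem of \citet{vn1928} in the following form: if a function on a product of two nonempty polytopes is affine in each argument, then its max--min equals its min--max.

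\begin{lemma}[Dominance tests]\label{lem:tests}
For each player $i$ and action $a\in A_i$, there are finitely many functions $g_{a,1},\dots,g_{a,L_a}\colon K\times\mathcal A_{-i}\to\mathbb R$, each nondecreasing in $B_{-i}$, such that for all $p$,
$$
a\in\BR_i(p)\quad\Longleftrightarrow\quad \E_p\,g_{a,\ell}\geq0\ \text{ for every }\ell.
$$
\end{lemma}

\begin{proof}
For a mixed action $\sigma\in\Delta(A_i)$, put
$$
\delta_\sigma(k,a_{-i})=u_i(k,a,a_{-i})-u_i(k,\sigma,a_{-i}),
\qquad
g_\sigma(k,B_{-i})=\max_{a_{-i}\in B_{-i}}\delta_\sigma(k,a_{-i}).
$$
Clearly $g_\sigma$ is nondecreasing in $B_{-i}$. With $\nu$ ranging over conjectures, the minimax theorem gives
$$
\max_\nu\min_\sigma\E_\nu\,\delta_\sigma
=\min_\sigma\max_\nu\E_\nu\,\delta_\sigma
=\min_\sigma\E_p\,g_\sigma .
$$
By definition, $a\in\BR_i(p)$ exactly when the left side is nonnegative.

For each ordering of the pairs $(k,a_{-i})$, the mixed actions for which $\delta_\sigma$ is nondecreasing along that ordering form a polytope. These finitely many polytopes cover $\Delta(A_i)$ and do not depend on $p$. On each of them $\sigma\mapsto\E_p\,g_\sigma$ is affine, so the last minimum is attained at one of their vertices. Take as tests the functions $g_\sigma$ at these vertices.
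\end{proof}

Fix such a list for every action, and define the \emph{first failed test}
$$
f_a(p)=\min\{\ell:\E_p\,g_{a,\ell}<0\},
$$
with $f_a(p)=0$ if no test fails. Thus $a\in\BR_i(p)$ if and only if $f_a(p)=0$.

By the lemma, $a\in\R_i^m(t_i)$ exactly when every $g_{a,\ell}(k,\R_{-i}^{m-1})$ has nonnegative expectation given $t_i$. Hence $\R^m$ is measurable if $\R^{m-1}$ is, and $\R^{m+1}\subseteq\R^m$ if $\R^m\subseteq\R^{m-1}$. By induction from $\R^0=A$, the map $\R_i=(\R_i^m)_m$ is measurable with values in $S_i$.

\paragraph{Example}
The following is GV's Example~2, relabeled. There is one state, and the opponent has actions $1,2,3$. Action $a$ always pays $2/3$, while $b$ and $c$ pay $(1,1,0)$ and $(1,0,1)$. Certainty of the set $\{1,2\}$ eliminates $a$, because $g_b(\{1,2\})=-1/3$. Certainty of $\{1,3\}$ also eliminates $a$, because $g_c(\{1,3\})=-1/3$. The even mixture of these beliefs keeps $a$, which is optimal when $2$ and $3$ are equally likely. So no test fails at both beliefs, and $f_a$ tells them apart.

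\section{Direct Representation by Elimination Records}\label{sec:records}

We first show that a proposed hierarchy can be verified by looking at two rounds for each action. We then add the first failed test to the hierarchy and obtain the representation.

\subsection{Two Rounds per Action}

Consider a common prior in which every type \emph{announces} a hierarchy, through measurable maps $s_i\colon T_i\to S_i$. For $1\leq m\leq\infty$, let $p_i^m(t_i)$ be the conditional law of $(k,s_{-i}^{m-1}(t_{-i}))$ given $t_i$.

\begin{lemma}[Two rounds per action]\label{lem:two}
The announcements satisfy $s=\R$ almost surely if and only if, for every $i$, almost every $t_i$, and every $a\in A_i$ with date $d$ in $s_i(t_i)$,
\begin{equation}\label{eq:two}
a\in\BR_i\bigl(p_i^d(t_i)\bigr)\ \text{ if }d\geq1,
\qquad
a\notin\BR_i\bigl(p_i^{d+1}(t_i)\bigr)\ \text{ if }d<\infty.
\end{equation}
\end{lemma}

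\begin{proof}
Fix $t_i$ and $a$. The conditional expectation of each $g_{a,\ell}(k,s_{-i}^{m-1})$ is nonincreasing in $m$ and, by bounded convergence, tends to its value at $m=\infty$. By Lemma~\ref{lem:tests}, the property $a\in\BR_i(p_i^m(t_i))$ therefore passes from later rounds to earlier ones, and it holds at $\infty$ exactly when it holds at all finite rounds. So \eqref{eq:two} says that, among finite $m\geq1$, the property holds precisely for $m\leq d$. Taken over all $a$, this reads
$$
s_i^m(t_i)=\BR_i\bigl(p_i^m(t_i)\bigr),\qquad m=1,2,\dots.
$$
Now $s^0=\R^0$, and $p_i^m=q_i^m$ almost everywhere whenever $s^{m-1}=\R^{m-1}$ almost surely. Comparing with \eqref{eq:icr} and inducting on $m$, the displayed equations hold almost everywhere for all players if and only if $s=\R$ almost surely.
\end{proof}

\subsection{Elimination Records}

\begin{definition}[Elimination records]
An \emph{elimination record} $x_i$ is a hierarchy $s_i\in S_i$ together with an index $\ell_a\in\{1,\dots,L_a\}$ for each action $a$ of finite date. The countable set of elimination records is $X_i$.
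\end{definition}

Under a common prior $Q$, the record $\xi_i(t_i)$ of a type consists of $\R_i(t_i)$ and the indices $\ell_a=f_a(q_i^{d_a+1}(t_i))$. These are nonzero because $a\notin\R_i^{d_a+1}(t_i)$. The map $\xi_i$ is measurable, and we write $Q_X$ for the law of $(k,\xi(t))$.

Any $P\in\Delta(K\times X)$ is itself a common prior, in which each record announces the hierarchy it contains. This defines the beliefs $p_i^m(x_i)$. If $P=Q_X$ and $x_i$ has positive probability, then iterated expectations give
\begin{equation}\label{eq:average}
p_i^m(x_i)=\E_Q\bigl[q_i^m(t_i)\mid\xi_i(t_i)=x_i\bigr],\qquad 1\leq m\leq\infty,
\end{equation}
since both sides are the law of $(k,\R_{-i}^{m-1})$ given $\xi_i(t_i)=x_i$.

\begin{theorem}[Direct Representation by Elimination Records]\label{thm:records}
In any finite payoff structure, three properties of $P\in\Delta(K\times X)$ are equivalent:
\begin{enumerate}
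\item $P=Q_X$ for some common prior $Q$.
\item $P$ is direct: the record map computed under $P$ satisfies $\xi(x)=x$ almost surely.
\item $P$ is obedient: for every $i$, every $x_i$ of positive probability, and every $a\in A_i$ with date $d$ in $x_i$,
\begin{equation}\label{eq:obedience}
f_a\bigl(p_i^d(x_i)\bigr)=0\ \text{ if }d\geq1,
\qquad
f_a\bigl(p_i^{d+1}(x_i)\bigr)=\ell_a\ \text{ if }d<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. Almost every type with record $x_i$ satisfies \eqref{eq:obedience} with $q_i^m(t_i)$ in place of $p_i^m(x_i)$. The first equation is Lemma~\ref{lem:two} with $s=\R$, and the second defines $\ell_a$. Each equation says that certain tests have nonnegative expectation and, possibly, that one has negative expectation. The rounds and tests involved depend only on $x_i$, so the average \eqref{eq:average} has the same signs.

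$(3)\Rightarrow(2)$. Obedience implies \eqref{eq:two}, so by Lemma~\ref{lem:two} the hierarchy computed under $P$ is the announced one. Hence $q_i^m(x_i)=p_i^m(x_i)$, and the second equation in \eqref{eq:obedience} returns the announced indices.

$(2)\Rightarrow(1)$. Take $Q=P$.
\end{proof}

Each action contributes at most two constraints, and an action in $s_i^\infty$ contributes one. A record therefore carries at most $2|A_i|-1$ constraints. We count them as GV do for polyhedral cells: one constraint is a finite system of weak and strict linear inequalities on the belief of a single round.

\begin{corollary}[Exact Countable Representation]\label{cor:countable}
A distribution on $K\times S$ is the law of $(k,\R(t))$ under some common prior if and only if it is the marginal of an obedient $P\in\Delta(K\times X)$. In that case it is also induced by $P$, whose type spaces are countable.
\end{corollary}

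\begin{proof}
For any $Q$, the distribution $Q_X$ is obedient, and its marginal is the law of $(k,\R(t))$. Conversely, an obedient $P$ is direct, so it induces its own marginal.
\end{proof}

\section{Direct Representation by Transition Tags}\label{sec:tags}

GV state their theorem for records built from an arbitrary finite system of convex cells. We now prove that statement from Lemmas~\ref{lem:tests} and~\ref{lem:two}.

\begin{definition}[Extensions]
A \emph{finite $\BR$-extension} gives each player a finite set $\mathcal C_i$ of tags, a map $\alpha_i\colon\mathcal C_i\to\mathcal A_i$, a reserved tag $c_i^*$ with $\alpha_i(c_i^*)=A_i$, and a measurable map $\tau_i\colon\Delta(K\times\mathcal A_{-i})\to\mathcal C_i$ with $\alpha_i\circ\tau_i=\BR_i$. Its \emph{cells} are the sets $\tau_i^{-1}(c)$. It is \emph{$\BR$-convex} if all cells are convex, and \emph{polyhedral} if each cell is the solution set of finitely many weak and strict affine inequalities.
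\end{definition}

The tests give a polyhedral, hence $\BR$-convex, extension of every finite payoff structure. Take
$$
\tau_i(p)=\bigl(f_a(p)\bigr)_{a\in A_i},\qquad \alpha_i(c)=\{a:c_a=0\},
$$
and let $\mathcal C_i$ be the range of $\tau_i$ with $c_i^*$ adjoined. This is GV's Lemma~5.1.

Now fix any finite $\BR$-convex extension. A \emph{plateau} of $s_i$ is a maximal interval of positive rounds on which $s_i^m$ is constant. Its first round is an \emph{entry}, and its last round, if it has one, is an \emph{exit}. A \emph{transition-tagged hierarchy} $z_i$ is a hierarchy $s_i$ with a tag $c_m^{\rm in}\in\alpha_i^{-1}(s_i^m)$ at each entry $m$ and a tag $c_m^{\rm out}\in\alpha_i^{-1}(s_i^m)$ at each exit $m$. There are at most $|A_i|$ plateaus, so the set $Z_i$ of these records is countable.

Under a common prior $Q$, let $\zeta_i(t_i)$ be $\R_i(t_i)$ with the tag $\tau_i(q_i^m(t_i))$ at each entry and exit $m$. Let $Q_Z$ be the law of $(k,\zeta(t))$. When $P=Q_Z$, identity \eqref{eq:average} holds with $\zeta_i$ and $z_i$ in place of $\xi_i$ and $x_i$, for the same reason.

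\begin{theorem}[GV, Theorem 5.2]\label{thm:tags}
For any finite $\BR$-convex extension, three properties of $P\in\Delta(K\times Z)$ are equivalent:
\begin{enumerate}
\item $P=Q_Z$ for some common prior $Q$.
\item The record map computed under $P$ satisfies $\zeta(z)=z$ almost surely.
\item For every $i$ and every $z_i$ of positive probability,
\begin{enumerate}[label=(\alph*)]
\item $\tau_i(p_i^m(z_i))=c_m^{\rm in}$ at each entry $m$;
\item $\tau_i(p_i^m(z_i))=c_m^{\rm out}$ at each exit $m$;
\item $s_i^\infty\subseteq\BR_i(p_i^\infty(z_i))$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. The beliefs $q_i^m(t_i)$ of almost every type with record $z_i$ satisfy (a) and (b) by definition, and (c) by Lemma~\ref{lem:two} with $s=\R$. Each condition confines one belief to a convex set that depends only on $z_i$; for (c), convexity comes from Lemma~\ref{lem:tests}. The average \eqref{eq:average} lies in the same set (Appendix~\ref{app:mean}).

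$(3)\Rightarrow(2)$. Let $a$ have date $d$ in $z_i$. If $d<\infty$, then $d+1$ is an entry, and applying $\alpha_i$ to (a) gives $\BR_i(p_i^{d+1}(z_i))=s_i^{d+1}\not\ni a$. If $1\leq d<\infty$, then $d$ is an exit, and (b) gives $\BR_i(p_i^d(z_i))=s_i^d\ni a$. If $d=\infty$, then (c) gives $a\in\BR_i(p_i^\infty(z_i))$. Thus \eqref{eq:two} holds, and the hierarchy computed under $P$ is the announced one. Hence $q_i^m(z_i)=p_i^m(z_i)$, and (a) and (b) return the announced tags.

$(2)\Rightarrow(1)$. Take $Q=P$.
\end{proof}

A hierarchy with $n$ plateaus has $n$ entries and $n-1$ exits, so condition (3) consists of $2n\leq2|A_i|$ constraints. Corollary~\ref{cor:countable} holds for $Z$, with the same proof.

\section{Conclusion}\label{sec:conclusion}

ICR can be computed by checking the signs of monotone expectations. A record that states when each action first fails a test, and which test it fails, fixes enough of these signs to reproduce itself after pooling. This is why an exact countable direct representation exists in every finite game. Table~\ref{tab:comparison} lists the steps of the original proof and what replaces them.

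\begin{table}[htbp]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.21\textwidth}p{0.40\textwidth}p{0.28\textwidth}}
\hline
Step & In GV & Here\\
\hline
Measurability and monotonicity
& A coupling argument (their Lemma~3.1), and lemmas of \citet{dfm2007} and \citet{gv2026sts}
& Read off the tests\\
Linear description of survival
& Fourier--Motzkin elimination (their Lemma~3.2)
& Minimax and a finite set of vertices\\
Refinement of the hierarchy
& Disjoint decomposition of differences of polyhedra (their Lemma~5.1)
& The first failed test\\
Finitely many constraints
& Nested beliefs along plateaus (their Lemma~4.1), and a closedness argument at the limit
& Two rounds per action\\
\hline
\end{tabular}
\caption{The two proofs of the exact countable representation.}
\label{tab:comparison}
\end{table}

\appendix

\section{Averages in Convex Sets}\label{app:mean}

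Like GV's proof, the proof of Theorem~\ref{thm:tags} uses a standard fact \citep{rw1958}: if a bounded random vector $Y$ lies almost surely in a convex set $D\subseteq\mathbb R^n$, not necessarily closed, then $\E Y\in D$. It is needed only to accommodate arbitrary convex cells, and Section~\ref{sec:records} does not use it.

The proof is by induction on $n$, the case $n=0$ being trivial. If $\E Y\notin D$, some nonzero linear functional $h$ satisfies $h\geq h(\E Y)$ on $D$. Then $h(Y)=h(\E Y)$ almost surely, so $Y$ lies almost surely in the intersection of $D$ with a hyperplane. The induction hypothesis puts $\E Y$ in that intersection, a contradiction.

\end{document}
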